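\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\A{{\cal A}}
\def\At{{{\cal A}_{\theta}}}
\def\X{{\cal X}}
\def\n{{\nabla}}
\def\la{{\lambda}}
\def\ga{{\gamma}}
\def\ve{{\varepsilon}}
\def\wt{\widetilde}
\def\QED{{\hspace*{\fill} Q.E.D.}\medskip}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{defi}{Definition}[section]

\title{Projective modules over non-commutative tori: classification of
modules with connections of almost constant curvature.}
\author{Claude}
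\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

{\bf Abstract}.
For every non-commutative torus and every $0<p\le\infty$ we determine the
finitely generated projective modules that carry connections with curvature
arbitrarily close to a constant in $L^p$. If the torus is irrational and
$p\ge1$, these are the modules whose Chern character agrees in degrees
$\le 2p$ with that of a positive generalized quadratic exponent in the
K-group. This extends the classification of modules with constant curvature
connection due to Astashkevich and Schwarz. For $p=2$ it tells exactly when
the infimum of the Yang--Mills functional equals the 1/2 BPS bound.

\section{Introduction.}
\label{sec:intro}

This paper is about finitely generated projective modules, called simply
modules, over a non-commutative torus $\At$ of dimension $n\ge2$.
Astashkevich and Schwarz \cite{AS} proved that an element of $K_0(\At)$ is
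the class of a module with constant curvature connection if and only if it is
a positive generalized quadratic exponent. Connections of constant curvature
are the 1/2 BPS fields of \cite{CDS}; they attain a topological lower bound
for the Yang--Mills functional. Our goal is to find all modules on which this
bound can be approached. More generally, we find all modules $E$ for which
\[
Y_p(E)=\inf_{\n}\|F_\n-f_E\|_p
\]
vanishes. Here $F_\n$ is the curvature of $\n$ and the constant two-form $f_E$
is its mean value, which does not depend on $\n$.

Our results are the following three theorems. (The definitions are recalled
below. The Chern character of a class $\mu\in K_0(\At)$ is
$e^{\iota(\theta)}\mu$.)

\begin{thm}
\label{thm:main}
Let $\At$ be irrational and let $1\le p\le\infty$.

(a) If $\ch(E)$ and $\ch(E')$ agree in all degrees $\le2p$, then
$Y_p(E)=Y_p(E')$.

(b) $Y_p(E)=0$ if and only if there is a positive generalized quadratic
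exponent $\mu\in K_0(\At)$ such that $\ch(E)$ and $e^{\iota(\theta)}\mu$ agree
in all degrees $\le 2p$.
\end{thm}

No Diophantine or non-degeneracy condition is imposed on $\theta$. If $\theta$
is rational, a Morita equivalence (fixed in section \ref{sec:rat}) turns
modules into vector bundles over an ordinary torus, and the answer takes the
following form.

\begin{thm}
\label{thm:rat}
Let $\At$ be rational, $1\le p\le\infty$ and $k=\min(n,\lfloor2p\rfloor)$.

(a) If $E$ and $E'$ are isomorphic over the $k$-skeleton, then
$Y_p(E)=Y_p(E')$.

(b) $Y_p(E)=0$ if and only if $E$ is isomorphic over the $k$-skeleton to a
module with constant curvature connection.
\end{thm}

In the remaining range $0<p<1$ one has $Y_p(E)=0$ for all $\theta$ and $E$
(Proposition \ref{prop:small}). The necessity in Theorem \ref{thm:main}(b)
comes from an inequality which holds on every torus.

\begin{thm}
\label{thm:int}
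For every $\theta$ and every $B>0$ there is a constant $C$ with the following
property. If $E$ is any module, $d_E$ is its dimension, $F$ is the curvature
of a connection on $E$, and $f$ is a constant two-form with $|f|\le B$, then
\[
\dist\big(d_E\,e^{-\iota(\theta)}e^{f},\ K_0(\At)\big)\le C\,\|F-f\|_1 .
\]
\end{thm}

The Chern--Weil formula controls the Chern character in degree $2k$ only
through the $L^k$ norm of the curvature. Theorem \ref{thm:int} obtains
integrality conditions in all degrees from the $L^1$ norm.

The Yang--Mills functional is
$\|F\|_2^2=d_E|f_E|^2+\|F-f_E\|_2^2$, and $d_E|f_E|^2$ is the bound mentioned
above.

\begin{cor}
\label{cor:ym}
(a) For every $\theta$, the infimum of the Yang--Mills functional on $E$
equals $d_E|f_E|^2$ if and only if $d_Ee^{f_E}$ agrees with $\ch(E)$ in degree
$4$ and is the Chern character of an element of $K_0(\At)$.

(b) If the trace is injective on $K_0(\At)$, as it is for almost all $\theta$,
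then $Y_1(E)=0$ implies that $E$ has a constant curvature connection. If
$\theta$ is irrational and $n\le6$, then $Y_2(E)=0$ implies the same.

(c) For every $n\ge7$ there is a module over a simple torus on which the
infimum of the Yang--Mills functional is zero and is not attained.
\end{cor}

For $2p\ge n$ the condition of Theorem \ref{thm:main}(b) is the condition of
\cite{AS}, and we use the existence theorem of that paper throughout. The
result of \cite{AS} was first stated, and proved for generic $\theta$, in
\cite{KS1}. Moduli spaces of constant curvature connections were studied in
\cite{CR,KS2,NS}. All these works concern exactly constant curvature. On an
ordinary closed manifold, smallness of the curvature in $L^p$ is known to
imply flatness of the bundle when $2p\ge n$ (see \cite{Uh,Si}); the topology
of Sobolev bundles in higher dimensions is studied in \cite{Is}. Theorem
\ref{thm:rat} belongs to this circle of ideas. Its model is White's theorem
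\cite{Wh} that the infimum of the $p$-energy in a homotopy class of maps
depends only on the restriction to the $\lfloor p\rfloor$-skeleton. An
irrational torus has no skeleta, and Theorem \ref{thm:main} needs a different
proof. We do not compute the value of $Y_p(E)$ when it is positive.

The rest of the introduction contains the definitions, the results that we
quote, and the plan of the proof. Section \ref{sec:lat} deals with the lattice
of Chern characters and section \ref{sec:cc} with modules of constant
curvature. Theorems \ref{thm:int}, \ref{thm:main} and \ref{thm:rat} are proved
in sections \ref{sec:int}, \ref{sec:main} and \ref{sec:rat}. Section
\ref{sec:last} treats Corollary \ref{cor:ym} and the case $p<1$.

Let $V=\R^n$ with standard basis $e_i$, let $L=\Z^n\subset V$, and let
$L^*\subset V^*$ be the dual lattice. Let $\theta$ be a real skew-symmetric
form on $V$. It is called irrational if at least one of the numbers
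$\theta_{ij}=\theta(e_i,e_j)$ is irrational. We work with the smooth torus
$\At$, which consists of the series $\sum_{m\in L}c_mU_m$ with rapidly
decreasing coefficients, where
\[
U_lU_m=e^{\pi i\theta(l,m)}U_{l+m},\qquad U_m^*=U_{-m}.
\]
It has the trace $\tau=c_0$ and the automorphisms
$\alpha_x(U_m)=e^{2\pi i\langle x,m\rangle}U_m$, $x\in V^*$, with generators
$\delta_x$. We write $U_i=U_{e_i}$. Any other lattice in $V$ defines a torus
in the same way.

Modules are right Hermitian modules and connections are Hermitian. We identify
$\zeta\in E$ with the map $a\mapsto\zeta a$ from $\At$ to $E$. Thus
$\zeta^*\zeta'\in\At$ is the inner product and $\zeta'\zeta^*\in\End E$. Every
module has a finite frame, that is, a family with
$\sum_a\zeta_a\zeta_a^*=1$. The trace on $\End E$ is given by
$\tau(\zeta'\zeta^*)=\tau(\zeta^*\zeta')$, and $d_E=\tau(1)$. For a
homomorphism $b$ of modules, $\|b\|_p=\tau(|b|^p)^{1/p}$, and
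$\|b\|=\|b\|_\infty$ is the operator norm. For a form we take the $\ell^p$ sum
of the norms of its components.

A connection satisfies $\n_x(\zeta a)=(\n_x\zeta)a+\zeta\,\delta_xa$. Its
parallel transport $W(x)=\exp\n_x$ satisfies
\[
W(x)(\zeta a)=(W(x)\zeta)\,\alpha_x(a),\qquad
(W(x)\zeta)^*(W(x)\zeta')=\alpha_x(\zeta^*\zeta'),
\]
so $\beta_x(b)=W(x)bW(-x)$ is a trace preserving automorphism of $\End E$. We
normalize the curvature by $[\n_x,\n_y]=2\pi iF(x,y)$. Then
\[
\ch(E)=\tau(e^F)=d_E(1+f_E+\cdots)\in\Lambda^{even}V .
\]
The component of degree $k$ of $\sigma\in\Lambda V$ is denoted by
$\sigma_{(k)}$.

A vector $\ga=(m,y)\in V\oplus V^*$ acts on $\Lambda V$ by
$\cl(\ga)\sigma=m\wedge\sigma-\iota_y\sigma$, and
\[
\cl(\ga)\cl(\ga')+\cl(\ga')\cl(\ga)=-\langle\ga,\ga'\rangle,\qquad
\langle\ga,\ga'\rangle=\langle y,m'\rangle+\langle y',m\rangle .
\]
A {\it generalized quadratic exponent} is an element of $\Lambda V$
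annihilated by a maximal isotropic subspace, that is, a pure spinor
\cite{Ch}. Those with nonzero constant term are exactly the elements $de^g$
with $d\ne0$ and $g\in\Lambda^2V$. Put
$\iota(\theta)=\sum_{i<j}\theta_{ij}\iota_{e_i^*}\iota_{e_j^*}$. We use three
known results.

{\bf (E)} \cite{El} One can identify $K_0(\At)$ with $\Lambda^{even}L$ so that
$\ch(E)=e^{\iota(\theta)}[E]$. (To check the sign: if $n=2$ and
$\theta_{12}>0$, the Heisenberg module ${\cal S}(\R)$ has Chern character
$\theta_{12}-e_1\wedge e_2$.) A class $\mu$ is called positive if
$(e^{\iota(\theta)}\mu)_{(0)}>0$.

{\bf (R)} \cite{R2} If $\theta$ is irrational, every positive class is the
class of a module, and this module is unique up to isomorphism.

{\bf (AS)} \cite{AS} For every $\theta$, every positive generalized quadratic
exponent in $K_0(\At)$ is the class of a module with constant curvature
connection.

We prove Theorem \ref{thm:int} by counting the states in a lowest Landau
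level. This number survives perturbations of the curvature that are small in
$L^1$.

For Theorem \ref{thm:main}(a) we must change the class of $E$ while hardly
changing the curvature. We work at a small length scale $1/\la$ and proceed in
four steps. First, we construct Bott projections over tori that are almost
commutative. Second, we assemble them into a projection over an auxiliary
module $\X$ of small dimension; it represents $[E']-[E]$ and has small
derivative. Third, we embed $\X$ in $\At$ with derivative $O(\la)$ by a random
construction. Fourth, we transplant the projection to $E$.

\section{The lattice of Chern characters.}
\label{sec:lat}

Here we choose a basis of generalized quadratic exponents adapted to a given
scale. In this section $c$ and $C$ are positive constants depending only on
$n$. Put
\[
S=e^{\iota(\theta)}\Lambda L,\qquad
\Gamma=\{(m,y)\in L\times V^*\mid y-\theta(m,\cdot)\in L^*\}.
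\]
By (E), the even part $S^{even}$ is the lattice of Chern characters. We have
\begin{equation}
\label{eq:conj}
e^{\iota(\theta)}\cl(m,y)\,e^{-\iota(\theta)}=\cl(m,y+\theta(m,\cdot)).
\end{equation}
Thus the pair $(\Gamma,S)$ is isomorphic to $(L\oplus L^*,\Lambda L)$. In
particular $\Gamma$ is an even unimodular lattice, $\cl(\Gamma)$ preserves
$S$, and $e^{\pm\iota(\theta)}$ preserves generalized quadratic exponents.

A basis $\ga_1,\dots,\ga_n,\ga_1^*,\dots,\ga_n^*$ of $\Gamma$ is called
{\it hyperbolic} if $\langle\ga_i,\ga_j^*\rangle=\delta_{ij}$ and
$\langle\ga_i,\ga_j\rangle=\langle\ga_i^*,\ga_j^*\rangle=0$. The common kernel
of the $\cl(\ga_i^*)$ is a line, which is either even or odd and is spanned by
a primitive vector $s\in S$. We call $s$ the {\it vacuum} of the basis; it is
defined up to sign. The elements
\[
s_I=\cl(\ga_{i_1})\cdots\cl(\ga_{i_k})s,\qquad I=\{i_1<\dots<i_k\},
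\]
form a basis of $\Lambda V$. If $\sigma=\sum a_Is_I$, the anticommutation
relations give
\begin{equation}
\label{eq:coef}
a_Is=\pm\prod_{i=1}^n\big(\cl(\ga_i^*)\cl(\ga_i)\big)
\prod_{i\in I}\cl(\ga_i^*)\,\sigma .
\end{equation}
Hence the $s_I$ form a $\Z$-basis of $S$. Conversely, every primitive
generalized quadratic exponent in $S$ is a vacuum. Indeed, its annihilator
meets $\Gamma$ in a primitive isotropic sublattice of rank $n$, and a basis of
such a sublattice extends to a hyperbolic basis because $\Gamma$ is even and
unimodular.

For even $n$ and $\sigma,\sigma'\in\Lambda^{even}V$, let $(\sigma,\sigma')$ be
the top coefficient of $\sum_k(-1)^k\sigma_{(2k)}\wedge\sigma'$. This is the
invariant pairing of spinors \cite{Ch}. It is preserved by
$e^{\iota(\theta)}$, so it is unimodular on $S^{even}$. Clearly
\begin{equation}
\label{eq:pf}
(e^g,e^f)=\Pf(f-g).
\end{equation}

For $\la\ge1$ define Euclidean norms by
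\[
|(m,y)|_\la^2=\la^{-2}|m|^2+\la^2|y|^2,\qquad
|\sigma|_\la^2=\sum_k\la^{-2k}|\sigma_{(k)}|^2 .
\]
Then $|\cl(\ga)\sigma|_\la\le2|\ga|_\la|\sigma|_\la$. The next lemma is a
special case of classical reduction theory. It applies to $\Gamma$ with the
norm $|\cdot|_\la$.

\begin{lem}
\label{lem:red}
Let $\langle u,v\rangle=u\cdot Jv$ be a form of signature $(n,n)$ on a
Euclidean space, where $J$ is an orthogonal involution. Every lattice $\Gamma$
which is even and unimodular for this form has a hyperbolic basis with
$|\ga_i||\ga_i^*|\le C$ for all $i$.
\end{lem}

{\bf Proof:} Such a lattice has covolume $1$ and admits a hyperbolic basis
\cite[Ch.~V]{Se}. Suppose that it has no nonzero vector of length less than
$1$. By Mahler's criterion it has a basis of bounded length. The Gram matrix
of this basis belongs to a finite set, so there is also a hyperbolic basis of
bounded length.

Otherwise let $\ga_1$ be a shortest vector. It is isotropic, since
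$|\ga_1|<1$. The orthogonal complement $H$ of $\ga_1$ and $J\ga_1$ is
$J$-invariant. The vectors of $\Gamma$ that pair to zero with $\ga_1$ project
onto an even unimodular lattice in $H$. By induction on $n$ this lattice has a
hyperbolic basis $u_1,\dots,u_{2n-2}$ with $|u_j||u_j^*|\le C$, where $u_j^*$
is the basis vector paired with $u_j$. Lift $u_j$ to
$u_j+t_j\ga_1\in\Gamma$ with $|t_j|\le1/2$. Minimality of $\ga_1$ gives
$|\ga_1|\le2|u_j|$. Thus the lift has length at most $2|u_j|$, and
$|u_j^*|\le C/|\ga_1|$.

The lifts span a unimodular sublattice. Its complement in $\Gamma$ is a
hyperbolic plane containing $\ga_1$, whose second isotropic generator is
\[
\ga_1^*=|\ga_1|^{-2}J\ga_1-w-\tfrac12\langle w,w\rangle\ga_1,\qquad
w=\sum_jt_ju_j^* .
\]
Since $|\langle w,w\rangle|\le n$, we get $|\ga_1^*|\le C/|\ga_1|$.
\QED

\begin{defi}
An integer $\la\ge3$ is called admissible if
$\dist(k\theta_{12},\Z)>1/(2\la)$ for all integers $k$ with $0<|k|<\la$.
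\end{defi}

If $\theta_{12}$ is irrational, the denominators of its convergents provide
infinitely many admissible integers.

\begin{prop}
\label{prop:basis}
For every $\la\ge1$ there is a hyperbolic basis of $\Gamma$ with the following
properties, in which $\ell_i=|\ga_i|_\la$.

(a) The vacuum is $s=de^g$ with $d>0$ and $|g|\le C\la^2$.

(b) If $\sigma=\sum a_Is_I\in\Lambda V$, then
$|a_I|\,d\prod_{i\in I}\ell_i\le C|\sigma|_\la$.

(c) If $\la$ is admissible, then $d\prod_i\max(1,\ell_i)\le C\la^{-1/2}$.
\end{prop}

{\bf Proof:} For any hyperbolic basis with $\ell_i|\ga_i^*|_\la\le C$, formula
(\ref{eq:coef}) gives
\begin{equation}
\label{eq:coefbd}
|a_I|\,|s|_\la\prod_{i\in I}\ell_i\le C|\sigma|_\la .
\end{equation}
Start with the basis of Lemma \ref{lem:red}. After interchanging and
renumbering, $\ell_i\le|\ga_i^*|_\la$ and $\ell_i\le\ell_n$ for all $i$. If the
vacuum is odd, interchange $\ga_n$ and $\ga_n^*$, which replaces $s$ by
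$\cl(\ga_n)s$. In either case $s$ is now even and $\ell_i\ell_j\le C$ for
$i\ne j$.

Expand $\sigma=1$ in the basis $s_I$ and take constant terms. By
(\ref{eq:coefbd}) there is a set $I$, necessarily of even size, with
$|(s_I)_{(0)}|\ge c|s|_\la\prod_{i\in I}\ell_i$. Split $I$ into pairs $i<j$.
Consider the skew-symmetric matrices $b$ supported on these pairs with
$b_{ij}\in\{0,\lceil1/(\ell_i\ell_j)\rceil\}$. They satisfy
$|b_{ij}|\ell_i\ell_j\le C$. The element
\[
s^b=\prod_{i<j}\big(1+b_{ij}\cl(\ga_i)\cl(\ga_j)\big)s
\]
is the vacuum of the hyperbolic basis $\ga_i$, $\ga_i^*+\sum_jb_{ij}\ga_j$.
This basis again satisfies the bound of Lemma \ref{lem:red}, with a larger
constant, and $|s^b|_\la\le C|s|_\la$. The alternating sum of the $s^b$ over
all our matrices $b$ is $\pm\prod\lceil1/(\ell_i\ell_j)\rceil\,s_I$. So for one
of them $|(s^b)_{(0)}|\ge c|s^b|_\la$. We take this basis and rename its vacuum
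$s=de^g$, $d>0$. Then $d\la^{-2}|g|\le|s|_\la\le Cd$, which is (a). Part (b)
follows from (\ref{eq:coefbd}).

Since $e^{\iota(\theta)}$ is unipotent, the ball $|\sigma|_\la\le1$ has volume
$c\la^{n2^{n-1}}$ in the coordinates $a_I$. By (b) this volume is at most
$C(d^2\prod_i\ell_i)^{-2^{n-1}}$. Therefore
\begin{equation}
\label{eq:vol}
d^2\prod_i\ell_i\le C\la^{-n}.
\end{equation}
Let $N$ be the number of $(m,y)\in\Gamma$ with $|(m,y)|_\la\le1$. Counting
integer combinations of the basis vectors and using
$|\ga_i^*|_\la\le C/\ell_i$, we get $N\ge c\prod_i\max(\ell_i,1/\ell_i)$. On
the other hand, such a vector is determined by $m$, and $|m|\le\la$,
$\dist(\theta(m,e_2),\Z)\le1/\la$. If $m_2,\dots,m_n$ are fixed, admissibility
leaves a bounded number of values of $m_1$. Thus
$\prod_i\max(\ell_i,1/\ell_i)\le C\la^{n-1}$. Multiplying this by
(\ref{eq:vol}) gives the square of (c).
\QED

\section{Modules with constant curvature connection.}
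\label{sec:cc}

In this section $X$ is a module with a connection of constant curvature
$g\in\Lambda^2V$. Thus $W(x)W(y)=e^{\pi ig(x,y)}W(x+y)$, and $\beta$ is an
action of $V^*$ on $\End X$.

If $\ga=(m,y)\in\Gamma$, then $\alpha_y$ is conjugation by $U_m$. Therefore
\[
Z_\ga\zeta=(W(y)\zeta)U_m
\]
defines a unitary $Z_\ga\in\End X$, and conjugation by $Z_\ga$ is $\beta_y$.
Put $\xi(\ga)=m-\iota_yg\in V$. Direct computation gives
\begin{equation}
\label{eq:Z}
\n_xZ_\ga=2\pi i\langle x,\xi(\ga)\rangle Z_\ga,\qquad
Z_\ga Z_{\ga'}=e^{2\pi i\langle y,\xi(\ga')\rangle}Z_{\ga'}Z_\ga,
\end{equation}
where $\n_xb$ means $[\n_x,b]$ for an endomorphism $b$, and
\begin{equation}
\label{eq:xi}
e^{-g}\cl(\ga)e^{g}=\cl(\xi(\ga),y),\qquad
\langle y,\xi(\ga')\rangle+\langle y',\xi(\ga)\rangle=\langle\ga,\ga'\rangle .
\end{equation}
In particular $\tau(Z_\ga)=0$ unless $\xi(\ga)=0$.

\subsection{Frames and a Sobolev inequality.}

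Assume that $\la\ge1$ and $|g|\le C_0\la^2$. The constants in this subsection
depend only on $n$, $C_0$ and the exponent $q$.

\begin{lem}
\label{lem:frame}
There is a countable family $v_k\in X$, summable together with all its
derivatives, with the following property. Let $u_k=v_k$, or let
$u_k=\la^{-1}\n_zv_k$ with $|z|=1$. Then
\begin{equation}
\label{eq:frame}
\sum_ku_kU_lu_k^*=\sum_{y:\ (l,y)\in\Gamma}\psi(y)Z_{(l,y)}\qquad(l\in L),
\end{equation}
where $\psi$ is supported in $|y|\le1/(4\la)$ and $|\psi|\le\psi(0)\le C$. In
particular $\sum_ku_ku_k^*=\psi(0)$. For $u_k=v_k$ we have $\psi(0)=1$.
\end{lem}

{\bf Proof:} Let $\zeta_a$ be a finite frame. For a smooth function $\phi$
supported in $|x|\le1/(8\la)$ and $m\in L$ put
\[
u_{a,m}=\int\phi(x)W(x)(\zeta_aU_m)\,dx
=\int\phi(x)e^{2\pi i\langle x,m\rangle}W(x)\zeta_a\,dx\cdot U_m .
\]
These vectors decrease rapidly in $m$. Since
$U_mU_lU_m^*=e^{-2\pi i\theta(l,m)}U_l$, Poisson summation in $m$ gives
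\[
\sum_{a,m}u_{a,m}U_lu_{a,m}^*=\sum_{y:\,(l,y)\in\Gamma}\sum_a
\int\phi(x+y)\overline{\phi(x)}\,(W(x+y)\zeta_a)U_l(W(x)\zeta_a)^*dx .
\]
Now $(W(x+y)\zeta_a)U_l=e^{-\pi ig(y,x)}Z_{(l,y)}W(x)\zeta_a$, and the vectors
$W(x)\zeta_a$ form a frame. So (\ref{eq:frame}) holds with
\[
\psi(y)=\int\phi(x+y)\overline{\phi(x)}e^{-\pi ig(y,x)}dx .
\]
To define $v_k$ take $\phi(x)=\la^{n/2}\phi_0(\la x)$, where $\phi_0$ is fixed
and has $L^2$ norm $1$. Applying $\n_z$ replaces $\phi$ by
$-\partial_z\phi+\pi ig(z,x)\phi$, whose $L^2$ norm is at most $C\la$.
\QED

\begin{lem}
\label{lem:sob}
If $n<q<\infty$ and $b\in\End X$ is self-adjoint, then
\[
\|b\|\le C\|b\|_q^{1-n/q}\big(\la\|b\|_q+\|\n b\|_q\big)^{n/q}.
\]
\end{lem}

{\bf Proof:} The map $b\mapsto B=(v_k^*bv_l)_{k,l}$ is an injective trace
preserving $*$-homomorphism into the $C^*$-tensor product of $\At$ with the
compact operators. By Lemma \ref{lem:frame},
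$\|\delta B\|_q\le\|\n b\|_q+C\la\|b\|_q$. Let $\omega$ be a state of this
$C^*$-algebra and consider the function $u(x)=\omega(\alpha_xB)$ on $V^*/L^*$.
By Jensen's inequality,
\[
\int|u|^qdx\le\omega\Big(\int\alpha_x(|B|^q)\,dx\Big)\le\|B\|_q^q ,
\]
because the inner integral is a positive matrix with scalar entries, whose
norm is at most its trace. In the same way
$\|\partial_zu\|_{L^q}\le\|\delta_zB\|_q$. Estimate $|u(0)|$ by the
Gagliardo--Nirenberg inequality
$\sup|u|\le C\|u\|_{L^q}^{1-n/q}\|u\|_{W^{1,q}}^{n/q}$ and take the supremum
over $\omega$.
\QED

\subsection{The dual torus.}

The next proposition is a form of the complete Morita equivalence of
\cite{Sc,RS,Li}. We give a proof because we need the explicit formulas.

\begin{prop}
\label{prop:dual}
Suppose that $\ch(X)=s=de^g$ is the vacuum of a hyperbolic basis
$\ga_i=(m_i,y_i)$, $\ga_i^*=(m_i^*,y_i^*)$. Put $\xi_i=\xi(\ga_i)$.

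(a) The $\xi_i$ form the basis of $V$ dual to the $y_i^*$, and
$\theta'(\xi_i,\cdot)=y_i$ defines a skew-symmetric form $\theta'$. If $\xi_I$
denotes the exterior product of the $\xi_i$, $i\in I$, then
\begin{equation}
\label{eq:sI}
s\wedge e^{\iota(\theta')}\xi_I=s_I .
\end{equation}
For even $n$ the lattice $L'=\sum\Z\xi_i$ has covolume $d^{-2}$.

(b) The algebra $\End X$, with derivations $\n_x$ and trace $\tau/d$, is the
torus $\A'$ defined by $L'$ and $\theta'$.

(c) The functor $E\mapsto E^X=\Hom(X,E)$ is an equivalence between modules
over $\At$ and modules over $\A'$. It divides traces by $d$, and it gives a
bijection between connections which replaces the curvature $F$ by $F-g$. In
particular $\ch(E)=s\wedge\ch(E^X)$.
\end{prop}

{\bf Proof:} (a) Since $\cl(\ga_i^*)s=0$, we have $\xi(\ga_i^*)=0$. The second
formula in (\ref{eq:xi}) now gives $\langle y_i^*,\xi_j\rangle=\delta_{ij}$ and
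the skew-symmetry of $\theta'$. The first one, together with (\ref{eq:conj})
for $\theta'$, gives (\ref{eq:sI}). Let $n$ be even. By (\ref{eq:sI}),
$(s,s_I)$ equals $d^2\det(\xi_1,\dots,\xi_n)$ for $|I|=n$ and vanishes for
other even $I$. As $s$ is primitive and the pairing is unimodular, this number
is $\pm1$.

(b) We first show that a self-adjoint endomorphism $b$ with $\n b=0$ is a
scalar. By Lemma \ref{lem:sob}, the uniform norm of a real polynomial on the
spectrum of $b$ is bounded by a constant times its $L^q$ norm for a finite
measure. Hence the spectrum is finite. A spectral projection $Q$ of $b$ is
then parallel, so $\tau(Q)e^g=\ch(QX)\in S$. Primitivity of $s$ forces $Q=0$
or $Q=1$.

By (\ref{eq:Z}) the $Z_{\ga_i^*}$ are therefore scalars, so $\beta$ factors
through the compact torus $V^*/\sum\Z y_i^*$, whose character lattice is $L'$.
Each Fourier component of an endomorphism is a parallel element times a
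monomial in the $Z_{\ga_i}$, hence a multiple of this monomial. Together with
(\ref{eq:Z}) this proves (b).

(c) If $\zeta\in X$ is nonzero, the average of
$(W(x)\zeta)^*(W(x)\zeta)=\alpha_x(\zeta^*\zeta)$ is a positive scalar. So some
finite sum of such inner products is invertible, and $X$ is a Morita
equivalence bimodule. It identifies $\End E$ with $\End E^X$, and the rule for
traces follows from (b). A connection on $E$ gives the connection
$T\mapsto\n^E\circ T-T\circ\n^X$ on $E^X$, with curvature $F-g$. This is a
bijection, since both sets of connections are affine spaces over the same
vector space.
\QED

\section{Proof of Theorem \ref{thm:int}.}
\label{sec:int}

Let $E$ be a module with a connection. Put $R=F-f$ and $\ve=\|R\|_1$.

\begin{lem}
\label{lem:stokes}
$\|W(x)W(y)W(-x-y)-e^{\pi if(x,y)}\|_1\le\pi\|R(x,y)\|_1$.
\end{lem}

{\bf Proof:} For $z=y+tx$ we have
$W(uz)\n_xW(-uz)=\n_x+2\pi i\int_0^u\beta_{vz}(F(y,x))\,dv$. Integrating over
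$0\le u\le1$, we obtain from Duhamel's formula
\[
\frac{d}{dt}W(y+tx)=\big(\n_x-\pi if(x,y)+r(t)\big)W(y+tx),
\]
where $r(t)\in\End E$ and $\|r(t)\|_1\le\pi\|R(x,y)\|_1$. The unitary
endomorphism $G(t)=e^{\pi itf(x,y)}W(-tx)W(y+tx)W(-y)$ thus satisfies $G(0)=1$
and $\|G'(t)\|_1=\|r(t)\|_1$. The left side of our inequality equals
$\|\beta_x(G(1))^{-1}-1\|_1=\|G(1)-1\|_1$.
\QED

\begin{prop}
\label{prop:landau}
Let $n$ be even and $f$ non-degenerate. Then
$\dist(d_E\Pf f,\Z)\le C\ve$, where $C$ depends only on $f$ and is locally
bounded in $f$.
\end{prop}

{\bf Proof:} Regard $f$ as a matrix and put
$\phi(x)=|\Pf f|\exp(-\frac\pi2\,x\cdot(-f^2)^{1/2}x)$. Gaussian integration
in symplectic coordinates gives
\[
\int\phi(y)\phi(x-y)e^{\pi if(y,x)}dy=\phi(x),\qquad\int\phi^2dx=|\Pf f| .
\]
Let $H$ be the Hilbert space completion of $E$ for the norm $\|\cdot\|_2$. For
$\eta\in V$ and a continuous function $b:V^*\to\End E$ with Gaussian decay,
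consider the operator
\[
K_\eta(b)=\int e^{2\pi i\langle x,\eta\rangle}b(x)W(x)\,dx
\]
on $H$. If $\zeta_a$ is a frame of $E$, the vectors $\zeta_aU_m$ form a
Parseval frame of $H$. Summing $\|K_\eta(b)(\zeta_aU_m)\|_2^2$ first over $m$,
by Plancherel's formula, and then over $a$, we find the Hilbert--Schmidt norm:
\begin{equation}
\label{eq:hs}
\|K_\eta(b)\|_{HS}^2=\int_{[0,1]^n}\Big\|\sum_{z\in L^*}
e^{2\pi i\langle z,\eta\rangle}b(x+z)W(x+z)W(-x)\Big\|_2^2dx .
\end{equation}
Here $W(x+z)W(-x)$ is a unitary element of $\End E$. Averaging over $\eta$ and
polarizing, we get
\begin{equation}
\label{eq:av}
\int_{[0,1]^n}\Tr\big(K_\eta(b)^*K_\eta(b')\big)d\eta
=\int\tau\big(b(x)^*b'(x)\big)dx .
\end{equation}

The operators $T_\eta=K_\eta(\phi)$ are self-adjoint, Hilbert--Schmidt and
norm continuous in $\eta$. (If $R=0$, they are the projections on the lowest
Landau level.) We have $T_\eta^2-T_\eta=K_\eta(b)$, where
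\[
b(x)=\int\phi(y)\phi(x-y)\big(W(y)W(x-y)W(-x)-e^{\pi if(y,x)}\big)dy .
\]
Clearly $\|b(x)\|\le Ce^{-c|x|^2}$, and Lemma \ref{lem:stokes} gives
$\|b(x)\|_1\le C\ve e^{-c|x|^2}$. Hence
$\|b(x)\|_2\le C\ve^{1/2}e^{-c|x|^2}$, and by (\ref{eq:hs})
\[
\|T_\eta^2-T_\eta\|_{HS}^2\le C\ve\qquad\mbox{for all }\eta .
\]
We may assume that $C\ve<1/16$, since otherwise there is nothing to prove.
Then $1/2$ is never an eigenvalue of $T_\eta$, so the number $N$ of
eigenvalues above $1/2$ does not depend on $\eta$. For real $t$ we have
$|3t^2-2t^3-{\bf 1}_{t>1/2}|\le8(t^2-t)^2$. Therefore
\[
\big|\Tr T_\eta^2-2\Tr\big(T_\eta(T_\eta^2-T_\eta)\big)-N\big|\le C\ve .
\]
By (\ref{eq:av}) the average of the first trace is $d_E|\Pf f|$, and the
average of the second is $\int\phi(x)\tau(b(x))dx=O(\ve)$. So
$d_E|\Pf f|=N+O(\ve)$.
\QED

We now prove the theorem, first for even $n$. By compactness it is enough to
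treat forms $f$ near a given form $f_0$.

Let $s=de^g\in S$ be primitive, with $d>0$ and $(s,e^{f_0})\ne0$. By (AS) there
is a module $X$ of constant curvature $g$ with $\ch(X)=s$. By (\ref{eq:pf}) the
form $f_0-g$ is non-degenerate. Apply Proposition \ref{prop:landau} to the
$\A'$-module $E^X$ and the form $f-g$, in the coordinates given by the basis
$\xi_i$. By Proposition \ref{prop:dual} the dimension is $d_E/d$, and the
Pfaffian in these coordinates is $\pm d^2\Pf(f-g)$. Thus, for $f$ near $f_0$,
\begin{equation}
\label{eq:pair}
\dist\big((s,d_Ee^f),\Z\big)\le C\ve ,
\end{equation}
with $C$ independent of $E$.

We claim that finitely many such elements $s$ generate $S^{even}$. Let $b_j$ run
over the elements of $\Lambda^2L$ with coefficients $0$ and $1$. By inclusion
and exclusion the $e^{b_j}$ generate $\Lambda^{even}L$. So for every
$b\in\Lambda^2L$ the elements $s_j=e^{\iota(\theta)}e^{b+b_j}$ are primitive
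generalized quadratic exponents which generate $S^{even}$. The functions
$(s_j)_{(0)}$ and $(s_j,e^{f_0})$ are nonzero polynomials in $b$, because
quadratic exponents span $\Lambda^{even}V$. Choose $b$ at which none of them
vanishes, and change the signs of the $s_j$ where necessary. This proves the
claim.

It follows that (\ref{eq:pair}) holds for every vector $s$ of a fixed basis of
$S^{even}$. Since this lattice is self-dual,
$\dist(d_Ee^f,S^{even})\le C\ve$, which is the assertion of the theorem.

If $n$ is odd, apply this result to the module $E\otimes C^\infty(\R/\Z)$ over
$\At\otimes C^\infty(\R/\Z)$. Its lattice of Chern characters is the
orthogonal sum of $S^{even}$ and $S^{odd}\wedge e_{n+1}$, so the distance from
$d_Ee^f$ to the lattice is unchanged.
\QED

\section{Proof of Theorem \ref{thm:main}.}
\label{sec:main}

Suppose first that $Y_p(E)=0$. For any connection,
$e^{-f_E}\ch(E)=\tau(e^{F-f_E})$, and by H\"older's inequality the component
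of degree $2k>0$ is bounded by $C\|F-f_E\|_k^k$. Hence $\ch(E)$ agrees with
$d_Ee^{f_E}$ in degrees $\le2p$. By Theorem \ref{thm:int} the positive
generalized quadratic exponent $\mu=d_Ee^{-\iota(\theta)}e^{f_E}$ lies in
$K_0(\At)$. This proves the necessity in (b). The sufficiency follows from (a)
and (AS).

It remains to prove (a). For $p=\infty$ it follows from (E) and (R), so let
$p<\infty$. Put
\[
\nu=\ch(E')-\ch(E)\in S^{even},\qquad\kappa=\lfloor p\rfloor+1 .
\]
By hypothesis $\nu$ vanishes in degrees less than $2\kappa$. Thus
$f_{E'}=f_E$ and
\begin{equation}
\label{eq:nu}
|\nu|_\la\le C\la^{-2\kappa}.
\end{equation}
We may assume that $\theta_{12}$ is irrational. From now on $\la$ is a large
admissible integer. Constants may depend on all fixed data, but not on $\la$.

\subsection{Construction of Bott projections.}

The idea of evaluating a Bott projection on almost commuting unitaries is well
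known, see \cite{EL,CGM}. We need a version which is localized in a small box.
The symbol $Q_0$ will always denote the projection ${\rm diag}(1,0)$ on the
direct sum of two copies of a module.

\begin{lem}
\label{lem:bott}
There are $c_0>0$ and $C$, depending only on $n$, with the following property.
Let $0\le k\le n$ be even, let $0<\rho_1,\dots,\rho_k\le1$, and let $\vartheta$
be a skew-symmetric $k\times k$ matrix with
$|\vartheta_{ij}|\le c_0\rho_i\rho_j$. For either sign there is a projection
$Q\in M_{2n}(\A_\vartheta)$ with K-theory class
$n\pm e_1\wedge\dots\wedge e_k$ such that
\[
\rho_i\|\delta_iQ\|\le C,\qquad
\|Q-Q_0\|_2^2+\sum_i\rho_i^2\|\delta_iQ\|_2^2\le C\rho_1\cdots\rho_k .
\]
\end{lem}

{\bf Proof:} For $k=0$ take a diagonal projection of rank $n\pm1$. Let $k>0$.
Fix a smooth map $P$ from $\R^k$ to the projections in $M_{2n}(\C)$ which
equals $Q_0$ outside a compact subset of $(-\frac12,\frac12)^k$ and represents
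the Bott generator with the required sign. Regard
$2P(x_1/\rho_1,\dots,x_k/\rho_k)-1$ as a function on $\R^k/\Z^k$, and let
$h_m$ be its Fourier coefficients. Apart from the constant term $2Q_0-1$ they
equal $\rho_1\cdots\rho_k\,\Phi(\rho m)$, where $\Phi$ is a fixed Schwartz
function and $\rho m=(\rho_1m_1,\dots,\rho_km_k)$. Hence
$\sum_m(1+|\rho m|)\|h_m\|\le C$.

The element $h=\sum h_mU_m$ of $M_{2n}(\A_\vartheta)$ is self-adjoint, and
\[
h^2-1=\sum_{l,m}h_lh_m\big(e^{\pi i\vartheta(l,m)}-1\big)U_{l+m}.
\]
Since $|\vartheta(l,m)|\le Cc_0|\rho l||\rho m|$, the sum of the norms of the
coefficients is at most $1/2$ if $c_0$ is small. So
$Q=\frac12(1+h(h^2)^{-1/2})$ is a smooth projection. The required estimates
hold for $\frac12(1+h)$ in place of $Q$: the first by the bound on the $h_m$,
the second by Plancherel's formula. They pass to $Q$ by the Riesz integral
formula and the resolvent identity.

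To find the class, replace $\vartheta$ by $t\vartheta$, $0\le t\le1$. The
binomial series for $(h^2)^{-1/2}$ converges in the norm
$\sum(1+|m|)\|a_m\|$ uniformly in $t$. Hence the Chern character of $Q$ is
continuous in $t$. By (E) the class of $Q$ in $\Lambda^{even}\Z^k$ is
continuous too, so it equals its value at $t=0$.
\QED

\subsection{Construction of the auxiliary module $\X$.}

\begin{prop}
\label{prop:aux}
There are a module $\X$ with a connection of constant curvature $g$ and a
projection $Q\in\End(\X\oplus\X)$ such that

(a) $|g|\le C\la^2$ and $d_\X\le C\la^{-1/2}$;

(b) $\tau(Z_\ga)=0$ on $\X$ for all nonzero $\ga=(m,y)\in\Gamma$ with
$|y|\le1/\la$;

(c) the range of $Q$ has Chern character $\ch(\X)+\nu$;

(d) $\|\n Q\|\le C\la$ and
$\|Q-Q_0\|_2^2+\la^{-2}\|\n Q\|_2^2\le C\la^{-2\kappa}$.
\end{prop}

{\bf Proof:} Take the basis of Proposition \ref{prop:basis}. Let $X$ be a
module of constant curvature $g$ with $\ch(X)=s=de^g$, given by (AS). In the
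notation of Proposition \ref{prop:dual}, for a constant $C_1$ we have
\[
|\xi_i|\le C_1\la\ell_i,\qquad
|\theta'(\xi_i,\xi_j)|=|\langle y_i,\xi_j\rangle|\le C_1\ell_i\ell_j .
\]
Fix $M>C_1$ with $C_1/M^2\le c_0$ and put
\[
N_i=\lceil M\ell_i\rceil,\qquad
K_i=\max\big(1,\lfloor1/(M\ell_i)\rfloor\big).
\]
Then $M\ell_i\le N_i/K_i\le2M\ell_i$.

For $I\subset\{1,\dots,n\}$ let $\A_I\supset\A'$ be the torus defined by
$\theta'$ and the lattice $L_I=L'+\sum_{i\in I}\Z\,\xi_i/N_i$. Put
$X_I=\A_I\otimes_{\A'}X$, with the connection $\delta\otimes1+1\otimes\n$. It
is the direct sum of the twists $X(l)$, where $l$ runs over representatives of
$L_I/L'$ and $X(l)$ is $X$ with the connection
$\n_x+2\pi i\langle x,l\rangle$. So $X_I$ has curvature $g$ and dimension
$d_I=d\prod_{i\in I}N_i$. The action of $\A_I$ on $X_I$ carries $\delta$ to
$\n$, and consequently multiplies the trace by $d_I$.

Let $\wt X=X_{\{1,\dots,n\}}$. For each $I$ it is a direct sum of twists of
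$X_I$, and twisting does not affect the derivatives of endomorphisms. By
Proposition \ref{prop:basis}(c), $d_{\wt X}\le C\la^{-1/2}$. Our module $\X$
will be a direct sum of copies of $\wt X$, so it suffices to check (b) for
$\wt X$.

Suppose that $\tau(Z_\ga)\ne0$ on $\wt X$. Then $\xi(\ga)=0$, so
$\ga=\sum n_i\ga_i^*$ with $n_i=\langle y,\xi_i\rangle$. Twisting by $l$
multiplies $Z_\ga$ by $e^{2\pi i\langle y,l\rangle}$. Summing over $l$, we see
that $N_i$ divides $n_i$ for every $i$. If $\ga\ne0$, then for some $i$
\[
M\ell_i\le N_i\le|n_i|\le C_1\la\ell_i|y| ,
\]
and so $|y|>1/\la$. This proves (b).

Now let $|I|$ be even and choose integers $1\le k_i\le K_i$ for $i\in I$. Put
$\rho_i=M\ell_ik_i/N_i\le1$. The vectors $k_i\xi_i/N_i$, $i\in I$, have lengths
at most $\la\rho_i$, and they define a subtorus of $\A_I$ which satisfies the
hypothesis of Lemma \ref{lem:bott}. That lemma gives a projection $Q'$ on
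$X_I^n\oplus X_I^n$. We call it a block of type $I$ and weight
$k_I=\prod_{i\in I}k_i$. By (E) and (\ref{eq:sI}), the Chern character of its
range exceeds that of $X_I^n$ by
\[
\pm d_I\Big(\prod_{i\in I}\frac{k_i}{N_i}\Big)\,
e^g\wedge e^{\iota(\theta')}\xi_I=\pm k_Is_I .
\]
Moreover $\|\n Q'\|\le C\la$ and
\begin{equation}
\label{eq:block}
\|Q'-Q_0\|_2^2+\la^{-2}\|\n Q'\|_2^2\le Cd_I\prod_{i\in I}\rho_i
\le Ck_I\,d\prod_{i\in I}\ell_i .
\end{equation}

Write $\nu=\sum a_Is_I$, with integers $a_I$ and even $|I|$. Put
$K_I=\prod_{i\in I}K_i$. Divide $|a_I|$ by $K_I$ and expand the remainder in
the mixed radix $(K_i)_{i\in I}$. This represents $|a_I|$ as a sum of at most
$|a_I|/K_I+n$ weights of type $I$. Take the corresponding blocks, with the sign
of $a_I$. Since $d_I/K_I\le Cd\prod_{i\in I}\ell_i$, all the blocks of all
types fit into mutually orthogonal parallel summands of a sum $\X$ of copies
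of $\wt X$, with
\[
d_\X\le C\Big(d_{\wt X}+\sum_I|a_I|\,d\prod_{i\in I}\ell_i\Big)
\le C\la^{-1/2}.
\]
Here we used Proposition \ref{prop:basis}(b) and (\ref{eq:nu}). Let $Q$ be the
direct sum of the blocks and of $Q_0$ on the unused summands. Then (a) and (c)
hold. Summing (\ref{eq:block}) and using the same two estimates gives (d).
\QED

\subsection{Construction of an embedding of $\X$.}

The projections of \cite{R1}, built from $U_1$ and a power of $U_2$, have
arbitrarily small positive trace. Each of them, say $P_*$, comes with an arc of
the circle such that $\chi(U_1)P_*=\chi(U_1)$ for all functions $\chi$
supported in this arc. Fix such a projection $P_*\in\At$ with $\tau(P_*)<d_E$.

For a random operator $x$ put $\tn{x}_q=({\mathbb E}\|x\|_q^q)^{1/q}$. We use
the non-commutative Khintchine inequality \cite{LP,PX}. It says that for
$2\le q<\infty$, elements $x_k$ of a von Neumann algebra with a finite trace
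and independent random signs $\epsilon_k$,
\begin{equation}
\label{eq:kh}
\tn{\textstyle\sum\epsilon_kx_k}_q\le C_q\max\Big(
\big\|(\textstyle\sum x_kx_k^*)^{1/2}\big\|_q,\
\big\|(\textstyle\sum x_k^*x_k)^{1/2}\big\|_q\Big).
\end{equation}
We apply it in $\End(\X\oplus\At)$, where the trace of the identity is bounded
independently of $\la$.

\begin{prop}
\label{prop:emb}
Fix $q$ with $5n<q<\infty$. If $\la$ is large enough, there is $w\in\X$ with
$ww^*=1$, $wP_*=w$ and $\|\n w\|_q\le C\la$.
\end{prop}

{\bf Proof:} Let $v_k\in\X$ be the family of Lemma \ref{lem:frame}, and put
$\Psi(a)=\sum_kv_kav_k^*$ for $a\in\At$. Take traces in (\ref{eq:frame}). By
Proposition \ref{prop:aux}(b), all nonconstant Fourier coefficients of
$\sum u_k^*u_k$ vanish. Hence
\begin{equation}
\label{eq:col}
\sum_kv_k^*v_k=d_\X,\qquad
\sum_k(\n_zv_k)^*(\n_zv_k)\le C\la^2d_\X\quad(|z|=1).
\end{equation}
Let $l$ be an integer. If $(le_1,y)\in\Gamma$, then
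$\langle y,e_2\rangle\equiv l\theta_{12}$ modulo $\Z$. So (\ref{eq:frame}) and
admissibility give $\Psi(U_1^l)=0$ for $0<|l|<\la$. Also $\Psi(1)=1$ and
$\|\Psi(U_1^l)\|\le1$ for all $l$.

Put $r=\lfloor\la^{1/2}\rfloor$. Choose real functions
$\chi_j(t)=\chi(r(t-t_j))$, $1\le j\le r$, on $\R/\Z$ with disjoint supports in
the arc of $P_*$. Here $\chi$ is a fixed smooth function with small support and
$\int_\R\chi^2=1$. The mean of $\chi_j^2$ is $1/r$, and its $l$-th Fourier
coefficient is $O(r^4|l|^{-5})$. Writing $\chi_j$ also for $\chi_j(U_1)$, we
conclude that
\begin{equation}
\label{eq:row}
\|\Psi(\chi_j^2)-1/r\|\le C\la^{-2}.
\end{equation}

Take independent random signs $\epsilon_{jk}$ and put
\[
v^{(j)}=\sum_k\epsilon_{jk}v_k\chi_j,\qquad v=\sum_{j=1}^rv^{(j)} .
\]
Since $d_\X\le C/r$, formulas (\ref{eq:kh}), (\ref{eq:col}) and (\ref{eq:row})
give $\tn{v^{(j)}}_{2q}\le Cr^{-1/2}$. We have $\sum_j\chi_j^2\le C$ and
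$\sum_j(\delta_z\chi_j)^2\le Cr^2$. So (\ref{eq:kh}), (\ref{eq:col}) and Lemma
\ref{lem:frame} also give
\[
\tn{v}_{2q}\le C,\qquad\tn{\n v}_{2q}\le C\la .
\]
As the supports are disjoint, $vv^*$ is the sum of the independent positive
operators $x_j=v^{(j)}(v^{(j)})^*$. They satisfy $\tn{x_j}_q\le C/r$ and
${\mathbb E}x_j=\Psi(\chi_j^2)$. By symmetrization, (\ref{eq:kh}) and the
triangle inequality in $L^{q/2}$,
\[
\tn{\textstyle\sum_j(x_j-{\mathbb E}x_j)}_q
\le C\,\tn{(\textstyle\sum_jx_j^2)^{1/2}}_q
\le C\big(\textstyle\sum_j\tn{x_j}_q^2\big)^{1/2}\le Cr^{-1/2}.
\]
In view of (\ref{eq:row}), the element $b=vv^*-1$ satisfies
$\tn{b}_q\le C\la^{-1/4}$.

By Markov's inequality there is a choice of signs for which
\[
\|b\|_q\le C\la^{-1/4},\qquad\|v\|_{2q}\le C,\qquad\|\n v\|_{2q}\le C\la .
\]
Then $\|\n b\|_q\le C\la$, and Lemma \ref{lem:sob} gives
$\|b\|\le C\la^{(5n/q-1)/4}$. This is less than $1/2$ for large $\la$. Put
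$w=(1+b)^{-1/2}v$. Then $ww^*=1$, and $wP_*=w$ because $\chi_jP_*=\chi_j$.
Differentiating the binomial series gives $\|\n w\|_q\le C\la$.
\QED

\subsection{Construction of connections on $E'$.}

Fix a connection on $E$ with curvature $F$. Choose $t$ with $2p<t<2\kappa$, and
then $q>5n$ with $1/t+1/q\le1/(2p)$. Since $\tau(P_*)<d_E$, it follows from (R)
that $P_*\At$ is a direct summand of $E$. So there is $\zeta\in E$, independent
of $\la$, with $\zeta^*\zeta=P_*$. The homomorphism
\[
\Theta=\zeta w^*:\X\to E
\]
is an isometry, and $\|\n\Theta\|_q\le C\la$. Let it act diagonally on
$\X\oplus\X$, and define a projection on $E\oplus E$ by
\[
P=(1-\Theta\Theta^*)Q_0+\Theta Q\Theta^*=Q_0+\Theta(Q-Q_0)\Theta^* .
\]
By Proposition \ref{prop:aux}(c) its range has Chern character
$\ch(E)+\nu=\ch(E')$. By (E) and (R) this range is isomorphic to $E'$, and the
isomorphism can be made unitary by polar decomposition.

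Since $t\ge2$, Proposition \ref{prop:aux}(d) gives
$\|Q-Q_0\|_t\le C\la^{-2\kappa/t}$ and $\|\n Q\|_t\le C\la^{1-2\kappa/t}$. By
H\"older's inequality,
\[
\|\n P\|_{2p}\le C\big(\|\n Q\|_t+\|\n\Theta\|_q\|Q-Q_0\|_t\big)
\le C\la^{1-2\kappa/t}.
\]
This tends to zero as $\la\to\infty$, and so does $\|P-Q_0\|_p$. The connection
$P\circ\n$ on the range of $P$ has curvature
\[
F'(x,y)=PF(x,y)P+\frac1{2\pi i}P[\n_xP,\n_yP]P .
\]
The second term tends to zero in $L^p$. It follows that
\[
\|F'-f_EP\|_p\longrightarrow\|Q_0(F-f_E)Q_0\|_p=\|F-f_E\|_p ,
\]
where the last norm is taken on $E$. Hence $Y_p(E')\le Y_p(E)$. The roles of
$E$ and $E'$ can be interchanged, and Theorem \ref{thm:main} is proved.
\QED

\section{Proof of Theorem \ref{thm:rat}.}
\label{sec:rat}

If $\theta$ is rational, the vectors $(m,0)\in\Gamma$ form a primitive
isotropic sublattice of rank $n$. Extend a basis $\ga_i=(m_i,0)$ of it to a
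hyperbolic basis. The vacuum $s$ has nonzero constant term, because
$m_1\wedge\dots\wedge m_n\wedge s\ne0$. So (AS) and Proposition
\ref{prop:dual} apply, and $\theta'=0$. The functor $E\mapsto E^X$ is the
Morita equivalence meant in Theorem \ref{thm:rat}. It preserves constancy of
the curvature and multiplies $Y_p$ by a constant. After a linear change of
coordinates we are dealing with vector bundles over $T=\R^n/\Z^n$. The
$k$-skeleton $T_k$ is the union of the coordinate subtori of dimension $k$.
Note that $k\ge2$.

\subsection{Changing a bundle away from the skeleton.}

Let us prove (a). We may assume that $k<n$, so that $k+1>2p$. Since $k\ge2$, we
have $f_E=f_{E'}$. Fix connections $\n$ on $E$ and $\n'$ on $E'$, and a smooth
homomorphism $u_0:E\to E'$ which is unitary over $T_k$.

Let $\Omega_\ve$ be the set of points having at least $k+1$ coordinates within
$\ve$ of $\frac12+\Z$. Its volume is $O(\ve^{k+1})$. Choose a smooth function
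$\psi$ with $\psi(t+1)=\psi(t)+1$, $0\le\psi'\le C/\ve$, and $\psi(t)=0$ for
$|t|\le\frac12-\ve$. Applied to every coordinate, it gives a map $\psi:T\to T$
which sends the complement of $\Omega_\ve$ into $T_k$. Let $u(x)$ be the
parallel transport of $u_0(\psi(x))$ along the segment from $\psi(x)$ to $x$.
Then $u$ is unitary outside $\Omega_\ve$, and its covariant derivative is
$O(1/\ve)$.

Let $\chi$ be a cut-off function which is $0$ near $\Omega_\ve$ and $1$ outside
$\Omega_{3\ve}$, with $|d\chi|\le C/\ve$. Consider the connection
$\chi\,u\circ\n\circ u^{-1}+(1-\chi)\n'$ on $E'$. Outside $\Omega_{3\ve}$ its
curvature is conjugate to that of $\n$. On $\Omega_{3\ve}$ it is
$O(\ve^{-2})$, and this set contributes $O(\ve^{k+1-2p})$ to the $p$-th power
of the norm. Letting $\ve\to0$ we get $Y_p(E')\le Y_p(E)$. This proves (a) and
the sufficiency in (b).

\subsection{Construction of the limiting bundle.}

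Suppose that $Y_p(E)=0$. Put $f=f_E$ and take connections with curvatures
$F_j=f+R_j$ and $\|R_j\|_{k/2}\to0$. Pull them back to $\R^n$ and use the
radial gauge centered at $0$. Let $\Pi_j(a,b)$ be the parallel transport along
the segment from $b$ to $a$. Let $\Pi(a,b)$ be the same for the connection on
the trivial bundle with scalar curvature $f$. The matrix $\Pi_j(a,b)$ is the
holonomy of the triangle with vertices $0,a,b$. So $|\Pi_j(a,b)-\Pi(a,b)|$ is
at most a constant times the integral of $|R_j|$ over this triangle. The mean
of this integral over all translations of the connection is at most
$C|a||b|\|R_j\|_1$. Translations do not change the isomorphism class of $E$.
After suitable translations we may therefore assume that $\Pi_j\to\Pi$ in
$L^1_{loc}(\R^{2n})$ and, for a subsequence, almost everywhere.

The deck transformations $z\in\Z^n$ act by unitary matrices $G_j(z,a)$ with
\[
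G_j(z,a)=\Pi_j(a+z,b+z)\,G_j(z,b)\,\Pi_j(b,a).
\]
Fix $b$ such that the transports in this formula converge for all $z$ and
almost all $a$. Pass to a subsequence for which all $G_j(z,b)$ converge. Then
$G_j(z,\cdot)$ converges almost everywhere to a smooth function $G(z,\cdot)$.
The limit is a cocycle and preserves $\Pi$. So it defines a bundle $E_0$ over
$T$ with a connection of constant curvature $f$.

Let $u_j:E_0\to E$ be the measurable unitary map given by the identity matrix
over $[0,1)^n$. Over $a+z$, $a\in[0,1)^n$, its matrix is
$G_j(z,a)G(z,a)^{-1}$, which tends to $1$. Hence
\begin{equation}
\label{eq:ae}
u_j(a)^{-1}\Pi_j(a,b)u_j(b)\to\Pi(a,b)\qquad\mbox{almost everywhere.}
\end{equation}

\subsection{Comparison over the skeleton.}

We show that $E$ and $E_0$ are isomorphic over $T_k$. We average over balls
and let the radius vary, as in the degree theory of \cite{BN}. For $x\in T$ and
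$0<t\le1/4$ let $K_{x,t}$ be the integral operator with kernel $\Pi_j(a,b)$ on
the square integrable sections of $E$ over the ball $B(x,t)$, with normalized
measure. It is compact and self-adjoint. Rescale the ball and use the radial
gauge at $x$. Then $K_{x,t}$ is norm continuous in $(x,t)$ up to $t=0$, where
it is the projection on the constant sections $E_x$.

The kernel of $K_{x,t}^2-K_{x,t}$ is the mean over $c$ of
$\Pi_j(a,c)\Pi_j(c,b)-\Pi_j(a,b)$. This difference is bounded by $2$, and also
by a constant times the integral of $|F_j|$ over the triangle $abc$. A fixed
convex combination of three independent uniform points of a ball has density
at most $3^n$ times the uniform one. Therefore
\[
\|K_{x,t}^2-K_{x,t}\|^2\le Ct^{2-n}\int_{B(x,t)}|F_j| .
\]
So there are $t_0>0$ and $\eta>0$, independent of $j$, such that
$\|K_{x,t}^2-K_{x,t}\|\le1/8$ whenever $t\le t_0$ and
\begin{equation}
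\label{eq:good}
\int_{B(x,t)}|R_j|\le\eta\,t^{n-2}.
\end{equation}
Over the set of such pairs $(x,t)$, the spectral subspaces of $K_{x,t}$ for
$(\frac12,\infty)$ form a vector bundle.

For large $j$, (\ref{eq:good}) holds at $t=t_0$ for all $x$, and we get a
bundle $\wt E_j$ over $T$. For $E_0$ the same construction works for all
$0\le t\le t_0$, so the resulting bundle $\wt E_0$ is isomorphic to $E_0$. By
means of $u_j$ and extension by zero, we regard the operators $K_{x,t_0}$ of
both bundles as norm continuous families on $L^2(T,E_0)$. By (\ref{eq:ae}) and
dominated convergence their difference tends to zero uniformly in $x$. So
their spectral projections are uniformly close, and
$\wt E_j\cong\wt E_0\cong E_0$ for large $j$.

Call $x$ bad if (\ref{eq:good}) fails for some $t\le t_0$. For such a ball,
H\"older's inequality gives $\int_{B(x,t)}|R_j|^{k/2}\ge c\,t^{n-k}$. By
Vitali's covering lemma the bad points are covered by balls of radii $5t_i$
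with $\sum t_i^{n-k}\le C\|R_j\|_{k/2}^{k/2}$. A random translate of $T_k$
meets a ball of radius $5t$ with probability $O(t^{n-k})$. So for large $j$
some translate of $T_k$ contains no bad point. Letting $t$ run from $0$ to
$t_0$, we see that $E\cong\wt E_j\cong E_0$ over this translate. By homotopy
invariance the same is true over $T_k$.
\QED

\section{Consequences, and the case $p<1$.}
\label{sec:last}

{\bf Proof of Corollary \ref{cor:ym}:} (a) A quadratic exponent is determined
by its components of degrees $0$ and $2$. So for irrational $\theta$ this is
Theorem \ref{thm:main}(b) with $p=2$. For rational $\theta$ we use Theorem
\ref{thm:rat}(b), (AS) and the formula $\ch(E)=s\wedge\ch(E^X)$. It is enough
to recall that a complex vector bundle over a complex of dimension at most $4$
with torsion free cohomology is determined by its rank and Chern classes
\cite{Pe}.

(b) In both cases $\theta$ is irrational. Let $\mu$ be given by Theorem
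\ref{thm:main}(b). By (AS) and (R) it suffices to show that $[E]=\mu$. In the
first case this holds because the two classes have the same trace. In the
second case it is clear for $n\le5$. For $n=6$ we have
$[E]-\mu=a\,e^{-\iota(\theta)}(e_1\wedge\dots\wedge e_6)$ with $a\in\R$. Then
$a$ and all $a\theta_{ij}$ are integers, so $a=0$.

(c) Let $\theta_{ij}=0$ for $i,j\le6$, and let the other entries with $i<j$ be
rationally independent together with $1$. Then $\theta(m,\cdot)\notin L^*$ for
$m\ne0$, so the torus is simple. By (R) there is a module $E$ with
$[E]=\ch(E)=1+e_1\wedge\dots\wedge e_6$. By Theorem \ref{thm:main},
$Y_p(E)=0$ for all $p<3$. But $E$ has no flat connection, since $\ch(E)\ne1$.
\QED

The same torus shows that the integrality condition in Corollary
\ref{cor:ym}(a) cannot be dropped. Let
$\omega=e_1\wedge e_2+e_3\wedge e_4+e_5\wedge e_6$ and
$[E]=4+2\omega+\omega^2/2$. Then $\ch(E)$ agrees with $4e^{\omega/2}$ in
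degrees $\le4$. However, the coefficient of $e_1\wedge\dots\wedge e_6$ in
$4e^{\omega/2}$ is $1/2$, so even $Y_1(E)$ is positive.

\begin{prop}
\label{prop:small}
If $0<p<1$, then $Y_p(E)=0$ for every $\theta$ and every module $E$.
\end{prop}

{\bf Proof:} Write $E=P\A_\theta^N$, fix a connection and put $R=F-f_E$. Let
$w\ge0$ be a smooth function on $\R/\Z$ with mean $1$, and let $\chi$ be a real
periodic function with $\chi'=1-w$. For a large integer $M$ put
$a_i=M^{-1}P\chi(U_i^M)P$ and $w_i=Pw(U_i^M)P$. In operator norm,
$a_i=O(1/M)$ and $\n_ja_i=\delta_{ij}(1-w_i)+O(1/M)$. Hence the Hermitian
connection
\[
\n_j'=\n_j-\pi i\sum_{l<j}(a_lR_{lj}+R_{lj}a_l)
\]
satisfies $(F'-f_E)_{lj}=\frac12(w_lR_{lj}+R_{lj}w_l)+O(1/M)$ for $l<j$. The
function $\|\cdot\|_p^p$ is subadditive for $p<1$, and
$\|xyz\|_p\le\|x\|\|y\|_p\|z\|$ \cite{FK}. Letting $M\to\infty$ we get
$Y_p(E)^p\le C\int w^p$, with $C$ independent of $w$. This integral is
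arbitrarily small if $w$ has small support.
\QED

\end{document}
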